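\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cherry}{\wedge}
\renewcommand{\P}{\mathcal{P}}

\begin{document}

\title[Hamiltonicity in cherry-quasirandom 3-graphs via Hall's theorem]
{Hamiltonicity in cherry-quasirandom 3-graphs\\ via Hall's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gan and Han, and independently Ara\'ujo, Piga and Schacht, proved that large cherry-quasirandom 3-graphs with positive density and minimum vertex degree $\Omega(n^2)$ contain tight Hamilton cycles.
We give a short proof that avoids the absorption method and relies only on Hall's theorem and Chernoff's inequality.
\end{abstract}
\maketitle

\section{Introduction}

Dirac's theorem on Hamilton cycles has been extended to hypergraphs in many ways.
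This note is about 3-uniform hypergraphs, or \emph{3-graphs}.
A sequence of distinct vertices of a 3-graph $H$ is a \emph{tight path} if any three consecutive terms form an edge.
A \emph{tight Hamilton cycle} is a cyclic ordering of $V(H)$ with the same property.
We write $\delta_1(H)$ and $\delta_2(H)$ for the least number of edges containing a vertex and a pair of vertices, respectively.
The values of these parameters that force a tight Hamilton cycle in an $n$-vertex 3-graph are $\delta_2(H)=(1/2+o(1))n$, see~\cite{RRS}, and $\delta_1(H)=(5/9+o(1))\binom n2$, see~\cite{RRRSS}.

Much smaller degrees suffice when the edges are well distributed.
Quasirandomness of graphs~\cite{CGW} has several inequivalent analogues for 3-graphs, and we work with the following one.
Given $\vec G_1,\vec G_2\subseteq V(H)^2$, put
\[
\P_2(\vec G_1,\vec G_2):=\{(x,y,z)\in V(H)^3: (x,y)\in \vec G_1,\ (y,z)\in \vec G_2\},
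\]
and let $e_H(\vec G_1,\vec G_2)$ count the triples $(x,y,z)$ in this set with $xyz\in E(H)$.
We say that an $n$-vertex 3-graph $H$ is \emph{$(\rho,d)_{\cherry}$-dense}, or \emph{cherry-dense}, if all choices of $\vec G_1$ and $\vec G_2$ satisfy
\begin{equation}\label{eq:cherry}
e_H(\vec G_1,\vec G_2)\ge d\,|\P_2(\vec G_1,\vec G_2)|-\rho n^3 .
\end{equation}

Aigner-Horev and Levy~\cite{AHL} found tight Hamilton cycles in such 3-graphs when $\delta_2(H)\ge\alpha n$, and also when $\delta_1(H)\ge\alpha\binom n2$ and $\alpha+d>1$.
They conjectured the following common strengthening, which was proved by Gan and Han~\cite{GH} and independently by Ara\'ujo, Piga and Schacht~\cite{APS1}.

\begin{theorem}\label{thm:main}
Given $\alpha,d\in(0,1]$, there are $\rho>0$ and $n_0$ such that every $(\rho,d)_{\cherry}$-dense $3$-graph $H$ on $n\ge n_0$ vertices with $\delta_1(H)\ge\alpha\binom n2$ contains a tight Hamilton cycle.
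\end{theorem}

Recently, Ara\'ujo, Piga and Schacht~\cite{APS2} extended the theorem to all uniformities.
The proofs in~\cite{AHL,GH,APS1,APS2} all follow the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.
Each needs a connecting lemma, an absorbing path, a random reservoir and an almost spanning path cover.
We prove Theorem~\ref{thm:main} without any of these four ingredients, and without regularity or supersaturation.
The proof gives the explicit value $\rho=d^{36}(\alpha/7)^{96}$.

The theorem fails for weaker notions of density.
If~\eqref{eq:cherry} is tested only on a set of vertices and a set of pairs, then the threshold for $d$ is $1/4$ rather than $0$, see~\cite{APS1}.
If it is tested only on three sets of vertices, then loose Hamilton cycles are still guaranteed for even $n$, see~\cite{LMM}, but tight ones require larger degrees; see~\cite{CHL,LWZ,Shu} for recent results.

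\subsection{Proof ideas}
Suppose that $n=3m$, and write the cycle that we want as
\[
x_0\,y_0\ u_1\ x_1\,y_1\ u_2\ \cdots\ x_{m-1}\,y_{m-1}\ u_m ,
\]
with indices modulo $m$.
Each of its edges contains exactly one $u_i$.
Hence the cycle imposes no edge on the $x_i$ and $y_i$ alone, and once these are chosen, placing the $u_i$ is a bipartite matching problem: $u_i$ may be any unused vertex whose link graph contains the path $x_{i-1}y_{i-1}x_iy_i$.

We choose the pairs $(x_i,y_i)$ one after another at random, avoiding a few bad choices.
We never run out of choices, because a third of the vertices stay unused.
Hall's condition then follows from three facts.
\begin{itemize}
\item Every position accepts many vertices, since we avoided the bad choices.
\item Every vertex fits many positions, by the minimum degree condition.
\item Any large set of positions accepts a vertex from any large set of vertices, by cherry-denseness.
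\end{itemize}

Several ideas here are borrowed.
A random greedy embedding completed by Hall's theorem is the scheme behind the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} and its hypergraph version by Keevash~\cite{Keevash}.
Random orderings were used to turn hypergraph Hamilton cycles into bipartite matchings in~\cite{FK,FKL,FKS}, and Hall's theorem also serves to complete tight cycles in near-extremal 3-graphs, as for example in~\cite{Liu}.
A path with three edges in the link graph is part of the absorber of~\cite{RRS,AHL,GH}; we do not need the other two edges of that absorber.
Finally, like~\cite{GH,APS1}, we discard a small set of atypical pairs.
What we add is the observation that, when every third vertex is postponed, cherry-denseness is strong enough for this scheme to produce the whole cycle.

\section{Tools}

Let $H$ be a 3-graph on a set $V$ of $n$ vertices.
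By \emph{pairs} and \emph{quadruples} we mean elements of $V^2$ and $V^4$, and $pp'$ is the quadruple obtained by concatenating the pairs $p$ and $p'$.
For a quadruple $q=(x_1,x_2,x_3,x_4)$, let
\[
N(q):=\{v\in V: vx_1x_2,\ vx_2x_3,\ vx_3x_4\in E(H)\}.
\]
If $q$ has distinct entries, then $v\in N(q)$ says exactly that $x_1x_2vx_3x_4$ is a tight path.

The first lemma is our only use of cherry-denseness.
Its proof is the standard counting argument that adds one edge at a time (compare~\cite{LM}).

\begin{lemma}\label{lem:count}
Suppose that $H$ is $(\rho,d)_{\cherry}$-dense, where $d\in(0,1]$, and let $\emptyset\ne X\subseteq V$.
Then the set $Q_X:=\{q\in V^4: |N(q)\cap X|\le d^3|X|/2\}$ has size at most $6\rho n^5/(d^3|X|)$.
\end{lemma}

\begin{proof}
For $0\le i\le 3$, let $S_i$ be the set of all $(x_1,x_2,x_3,x_4,v)\in Q_X\times X$ such that $vx_jx_{j+1}\in E(H)$ for $1\le j\le i$.
Fix $i\in[3]$ and the two vertices $x_j$ with $j\notin\{i,i+1\}$.
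Membership in $Q_X$ is now a condition on $(x_i,x_{i+1})$.
The other conditions defining $S_{i-1}$ do not involve $x_{i+1}$, so they are conditions on $(v,x_i)$.
Thus the triples $(v,x_i,x_{i+1})$ that give an element of $S_{i-1}$ form a set $\P_2(\vec G_1,\vec G_2)$, and $e_H(\vec G_1,\vec G_2)$ of them give an element of $S_i$.
Summing~\eqref{eq:cherry} over the $n^2$ choices of the fixed vertices, we get $|S_i|\ge d|S_{i-1}|-\rho n^5$.
Therefore
\[
d^3|Q_X||X|-3\rho n^5\le |S_3|=\sum_{q\in Q_X}|N(q)\cap X|\le \frac{d^3}{2}|Q_X||X| . \qedhere
\]
\end{proof}

The second lemma is our only use of the minimum degree.

\begin{lemma}\label{lem:link}
Suppose that $\delta_1(H)\ge\alpha\binom n2$, where $\alpha>0$ and $n\ge 12/\alpha$.
Then every vertex $v$ lies in $N(q)$ for at least $(\alpha n/3)^4$ quadruples $q$ with distinct entries.
\end{lemma}

\begin{proof}
The link graph $\{xy: vxy\in E(H)\}$ has $n-1$ vertices and at least $(n-1)\alpha n/2$ edges.
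Repeatedly deleting vertices of degree below $\alpha n/2$ therefore leaves a nonempty graph of minimum degree at least $\alpha n/2$.
In it we can greedily choose a path $x_1x_2x_3x_4$ in at least $(\alpha n/2-2)^4\ge(\alpha n/3)^4$ ways.
\end{proof}

We need a well-known consequence of Hall's theorem.

\begin{lemma}\label{lem:hall}
Let $B$ be a bipartite graph with two classes of size $m$ and minimum degree at least $k$.
If there is an edge between any two $k$-sets lying in different classes, then $B$ has a perfect matching.
\end{lemma}

\begin{proof}
Otherwise Hall's theorem gives sets $S$ and $T$ in different classes with $|S|+|T|>m$ and no edge between them.
Both are nonempty, so the degree condition gives $|S|,|T|\le m-k$.
Hence $|S|,|T|>k$, a contradiction.
\end{proof}

Lastly, we use Chernoff's inequality~\cite[Theorem 2.1]{JLR} in the following form.
If $Y_1,\dots,Y_t$ are $\{0,1\}$-valued random variables and $\mathbb P(Y_j=1\mid Y_1,\dots,Y_{j-1})\ge\theta$ for all $j$, then their sum stochastically dominates $\mathrm{Bin}(t,\theta)$, and so
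\begin{equation}\label{eq:chernoff}
\mathbb P(Y_1+\dots+Y_t\le \theta t/2)\le e^{-\theta t/8}.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

We first fix a path on at most four vertices, which deals with the residue of $n$ modulo~$3$.
Then we choose the random pairs, check the hypotheses of Lemma~\ref{lem:hall}, and insert the remaining vertices.

Given $\alpha,d\in(0,1]$, set
\[
\beta:=(\alpha/7)^4,\qquad \gamma:=d^3\beta^2,\qquad \delta:=\gamma^5,\qquad \rho:=\gamma^{12}.
\]
Let $n$ be sufficiently large, and let $H$ be a $(\rho,d)_{\cherry}$-dense 3-graph on an $n$-set $V$ with $\delta_1(H)\ge\alpha\binom n2$.
Write $n=3m+r$ with $r\in\{0,1,2\}$, and put $k:=\lceil\gamma n\rceil$.
By Lemma~\ref{lem:count},
\begin{equation}\label{eq:QX}
|Q_X|\le \delta^2n^4\quad\text{for every $X\subseteq V$ with $|X|\ge\gamma n$.}
\end{equation}
As $(\alpha/3)^4\ge29\beta$, Lemma~\ref{lem:link} gives at least $29\beta n^4$ quadruples for each vertex.

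Fix any set $R$ of $\lceil\beta n\rceil$ vertices, and call a quadruple \emph{good} if it is not in $Q_R$.
A good quadruple $q$ has $|N(q)\cap R|>d^3\beta n/2\ge\gamma n$.
Call a pair $p$ \emph{typical} if each of $pp'$ and $p'p$ is good for all but at most $\delta n^2$ pairs $p'$.
By~\eqref{eq:QX}, at most $2\delta n^2$ pairs are not typical.

\medskip\noindent\textbf{Fix a short path.}
By Lemma~\ref{lem:link}, there are at least $29\beta n^5$ tight paths on five vertices.
At most $6\beta n^5$ of them meet $R$, and at most $8\delta n^5$ contain a consecutive pair that is not typical.
Take a path of neither kind, and let $P$ consist of its first $r+2$ vertices.
Let $p_m$ be the first pair of $P$ and $p_0$ its last pair, both read in the order of $P$.
These two pairs are typical, and they coincide if $r=0$.

\medskip\noindent\textbf{Choose the pairs.}
For $i=1,\dots,m-1$ in turn, let $W_i$ consist of $R$ and the vertices of $P,p_1,\dots,p_{i-1}$.
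Choose $p_i$ uniformly at random among the pairs $p$ such that
\begin{enumerate}[label=(\alph*)]
\item $p$ consists of two distinct vertices outside $W_i$; \label{item:a}
\item $p$ is typical, and both $p_{i-1}p$ and $pp_m$ are good. \label{item:b}
\end{enumerate}
Since $p_{i-1}$ and $p_m$ are typical, at most $4\delta n^2$ pairs violate~\ref{item:b}.
Also $|W_i|\le\beta n+2i+3\le 0.67n$.
So each step has at least $0.33n(0.33n-1)-4\delta n^2\ge n^2/10$ choices, and the process runs to the end.

Put $q_i:=p_{i-1}p_i$ for $i\in[m]$, and let $U$ be the set of vertices outside $P,p_1,\dots,p_{m-1}$.
Then $R\subseteq U$ and $|U|=n-(r+2)-2(m-1)=m$.
Let $B$ be the bipartite graph between $[m]$ and $U$ in which $i$ is adjacent to $u$ if $u\in N(q_i)$.
By~\ref{item:b}, all of $q_1,\dots,q_m$ are good, so \emph{every $i\in[m]$ has degree at least $k$ in $B$}.

As each step has between $n^2/10$ and $n^2$ choices, the following holds for $2\le i\le m-1$.
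\begin{itemize}
\item[($*$)] Given $p_1,\dots,p_{i-2}$, every possible value of $q_i$ has conditional probability between $n^{-4}$ and $100n^{-4}$.
\end{itemize}

\medskip\noindent\textbf{Every vertex fits many positions.}
Fix $v\in V$, and let $t:=\lfloor\beta n\rfloor$.
Let $j\in[t]$, and condition on $p_1,\dots,p_{2j-2}$.
Consider the at least $29\beta n^4$ quadruples $pp'$ with distinct entries and $v\in N(pp')$.
At most $24\beta n^4$ of them meet $W_{2j-1}$, because $|W_{2j-1}|\le 6\beta n$.
In at most $4\delta n^4$ of them, $p$ violates~\ref{item:b} at step $2j-1$.
In at most $4\delta n^4$ of the rest, $p'$ violates~\ref{item:b} at step $2j$ when $p_{2j-1}=p$.
All the others are possible values of $q_{2j}$, and there are at least $(5\beta-8\delta)n^4\ge4\beta n^4$ of them.
So by~($*$), the event $v\in N(q_{2j})$ has conditional probability at least $4\beta$.

By~\eqref{eq:chernoff}, with probability at least $1-e^{-\beta t/2}$ this event occurs for more than $2\beta t\ge\gamma n$ values of $j$.
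A union bound over $v\in V$ shows that, with probability $1-o(1)$, \emph{every $u\in U$ has degree at least $k$ in $B$}.

\medskip\noindent\textbf{Large sets are joined by an edge.}
Fix $k$-sets $I\subseteq[m]$ and $X\subseteq V$.
Choose a set $J\subseteq I\setminus\{1,m\}$ of at least $k/3$ indices of the same parity.
If $N(q_i)\cap X=\emptyset$ for all $i\in I$, then $q_i\in Q_X$ for all $i\in J$.
For $i\in J$, the pairs $p_1,\dots,p_{i-2}$ determine all $q_j$ with $j\in J$ and $j<i$.
Given these pairs, the event $q_i\in Q_X$ has probability at most $100\delta^2\le\gamma^9$, by~($*$) and~\eqref{eq:QX}.
Hence it occurs for all $i\in J$ with probability at most $\gamma^{3k}$.
There are at most $\binom nk^2\le(e/\gamma)^{2k}$ choices of $I$ and $X$, and $(e/\gamma)^{2k}\gamma^{3k}=(e^2\gamma)^k=o(1)$.
So with probability $1-o(1)$, \emph{$B$ has an edge between any $k$-subset of $[m]$ and any $k$-subset of $U$}.

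\medskip\noindent\textbf{Insert the remaining vertices.}
Fix an outcome with all three italicized properties.
By Lemma~\ref{lem:hall}, $B$ has a perfect matching, so we can write $U=\{u_1,\dots,u_m\}$ with $u_i\in N(q_i)$ for all $i\in[m]$.
The cyclic sequence
\[
P\ u_1\ p_1\ u_2\ p_2\ \cdots\ u_{m-1}\ p_{m-1}\ u_m
\]
contains every vertex of $H$ once.
Any three consecutive vertices in it are consecutive in $P$ or in one of the tight paths $p_{i-1}u_ip_i$, so they form an edge.
Thus it is a tight Hamilton cycle of $H$. \qed

\end{document}
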